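# Annihilating diffusions with Coulomb interaction: the $1/t$ law in large volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive and negative particles diffuse, interact through a Coulomb force smoothed at unit length, and annihilate in pairs at short range. All microscopic parameters are fixed. Without the force, the two species segregate, and in dimension three the density is known to decay only like $t^{-3/4}$ for random walks. We prove that the Coulomb force removes this obstruction. In every dimension $d\ge3$, the largest expected density that a neutral initial configuration can leave at time $t$ is of order $1/t$, uniformly in the volume. In dimension two this holds up to a logarithmic factor. In dimension three, at weak coupling and with Langevin's annihilation intensity, a dilute random gas follows Langevin's recombination law, with a relative error that is small uniformly in time and volume. The proof rests on a scale-invariant monotonicity formula for the entropy.

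## 1. Introduction

Chen and Fan [4] model the charges in a solar cell by two families of diffusions, in which nearby particles of opposite sign annihilate with a given intensity. They derive a hydrodynamic limit on bounded time intervals, while the number of particles grows and the reaction distance shrinks. Their particles move in a prescribed potential and exert no force on each other.

The physical question behind such models is how fast the charges recombine. Since Langevin [11], the accepted answer has been
$$n'=-\kappa n^2,\qquad\text{so that}\qquad n(t)\sim\frac1{\kappa t},\tag{1.1}$$
where $n$ is the density of either species and, for unit charges, $\kappa$ is the sum of the two mobilities. This law concerns a large sample, long times and fixed microscopic parameters. A hydrodynamic limit does not decide it, and without electric forces it is false in the physical dimensions. Fluctuations of the initial charge then create growing regions occupied by one species [16, 19]. Bramson and Lebowitz [1] proved that the density of annihilating random walks of two types decays like $t^{-d/4}$ when $d<4$.

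In this paper we keep the annihilation rule of [4], let the charges generate their own field, and take no scaling limit. We consider a blend, so there is no membrane and no harvest.

Informally, the model is as follows. Equally many positive and negative particles move on a torus of side $L$. Each charge is smeared by a fixed bump function $\eta$. A particle of sign $\pm$ has diffusivity $D_\pm$ and drifts with mobility $\mu_\pm$ in the field of the others. Opposite particles at $x$ and $y$ annihilate at rate $\lambda\eta(x-y)$. We put $\kappa=\mu_++\mu_-$.

The problem is borderline for the following reason. A large-scale excess of charge relaxes at a rate equal to the conductivity $\kappa n$. Under (1.1) this rate is $1/t$, exactly the rate at which $n$ itself decays. Thus neither a charge imbalance nor an empty region is damped relative to the mean density. An estimate that loses a constant factor each time $t$ doubles cannot give (1.1).

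### 1.1. Main results and applications

Let $n(t)$ be the expected number of positive particles per unit volume. Theorem 4.1 states that, for all positive values of the parameters and $d\ge3$,
$$\frac ct\ \le\ \sup_{\text{initial configurations}}n(t)\ \le\ \frac Ct,\qquad 1\le t\le cL^2,$$
with constants independent of $L$. The upper bound covers arbitrarily dense and completely segregated initial states. For $d=2$ it holds with an additional factor $(\log t)^2$.

Theorem 4.2 concerns a single initial state. Let $d=3$, let both species have the same coefficients, let the coupling be weak, and let $\lambda=\kappa$. If the particles are scattered independently with a small density $n_0$, then
$$n(t)=\bigl(1+O(n_0^{1/200})\bigr)\,\frac{n_0}{1+\kappa n_0t}$$
uniformly in $L$ and in $t$ up to order $L^2$. Fixing $n_0$ and letting $L\to\infty$, we obtain the decay exponent $1$ in place of the exponent $3/4$ of [1].

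**Remark 1.1.** When $\lambda=\kappa$, a pair annihilates exactly at the rate at which its attraction compresses phase space. This is the smeared form of Langevin's rule that point charges disappear when they meet.

### 1.2. Key ideas

By Gauss's law, the drift of the whole system is divergence free except where two charges overlap. Overlaps of like charges produce entropy. Together with diffusion, they do so at a rate at least proportional to the square of the local density, whatever the electric field may be. A logarithmic Sobolev inequality then closes a differential inequality, which gives Theorem 4.1.

For Theorem 4.2, let $h(t)$ be the relative entropy per unit volume with respect to the Poisson gas of density $\rho=1/(\kappa t)$. We show that $t\,h(t)$ is nonincreasing up to summable errors. To do so we use a reference weight whose local fugacity is the *geometric mean* of $\rho$ and the empirical density. The main terms then have a sign, by the elementary inequality
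$$\tfrac12\sum_\pm u_\pm\log\frac{u_\pm}\rho+\sqrt{u_+u_-}\ \le\ \frac{(u_++u_-)^2}{4\rho}.\tag{1.2}$$
The weight is unchanged when one species is translated relative to the other. Hence only the gradient of the field enters the estimates, and we never need to bound the field itself.

### 1.3. Literature

The closest rigorous result on long times is [1], which has no forces. Nonrigorous treatments of annihilation with long-range forces [7, 10] point to the exponent $1$ in the Coulomb case, and Langevin's formula has been tested by Monte Carlo simulation [9]. We know of no earlier proof of a decay rate, uniform in the volume, for charged particles in dimension $d\ge2$.

Kinetic limits on bounded time intervals for short-range reactions were obtained in [4, 8, 18]. For signed Coulomb particles, [13] treats the one-dimensional deterministic system with annihilation. The paper [14] treats a planar mean-field limit without annihilation, and [15] proves well-posedness of the planar system with annihilation.

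Several tools are borrowed. Lemma 3.1 is Yau's relative entropy inequality [20]. Lemma 2.2 adapts the cell method of Lieb and Yngvason [12], which goes back to Dyson [6]. Gibbs factors in the reference measure were used by Bresch, Jabin and Wang [2], and two-body correctors by Hammond and Rezakhanlou [8]. Section 7.3 contains a commutator estimate in the spirit of DiPerna and Lions [5]. The bound $1/t$ has a known counterpart for the macroscopic equation of a single repulsive species [17].

Section 2 contains notation and three functional inequalities. The particle system is defined in Section 3, and the theorems are stated in Section 4. They are proved in Sections 5 and 6. The proof of the monotonicity formula is deferred to Section 7.

## 2. Preliminaries

### 2.1. Assumptions and notation

**Assumption 2.1.** We have $d\ge2$, $L\ge4$, $\mathbb T=(\mathbb R/L\mathbb Z)^d$ and $V=L^d$. The function $\eta$ is a smooth radial probability density supported in the unit ball, with $\eta(0)>0$. The constants $D_\pm,\mu_\pm,\lambda$ are positive.

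The constants $c,C$, and those implied by $\lesssim$, depend only on $d,\eta,D_\pm,\mu_\pm,\lambda$. Put $q(\sigma)=1$ if $d\ge3$ and $q(\sigma)=\log(e+\sigma)$ if $d=2$. A *grid of side* $\sigma$ is a partition of $\mathbb T$ into cubes of side $\sigma\in\{L,L/2,L/4,\dots\}$, in any position.

A *configuration* $\omega$ consists of $m\ge0$ positive and $m$ negative particles, with positions $x_i$ and signs $e_i$. We write $|\omega|=2m$, and $X^e=\sum_{e_i=e}\delta_{x_i}$. Let $\Lambda$ be the measure equal to Lebesgue measure divided by $(m!)^2$ on the sector with $m$ pairs. Define
$$W=\sum_{i\ne j,\ e_i=e_j}\eta(x_i-x_j),\qquad A=\sum_{e_i=+,\ e_j=-}\eta(x_i-x_j).$$

Consider a law $f\,d\Lambda$ carried by finitely many sectors. For a function $Z$ of the configuration put $\langle Z\rangle=V^{-1}\mathbb EZ$. For a random function $u$ on $\mathbb T$ put $\langle u\rangle=V^{-1}\mathbb E\int u\,dx$. Set
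$$n=\tfrac12\langle|\omega|\rangle,\quad S=\langle\log f\rangle,\quad I=\Big\langle\sum_i|\nabla_i\log f|^2\Big\rangle,\quad J=I+\langle W+2A\rangle .$$
The relative entropy per unit volume with respect to two independent Poisson processes of intensity $\rho$ is
$$h_\rho=S-2n\log\rho+2\rho\ \ge\ 2\bigl(n\log(n/\rho)-n+\rho\bigr)\ \ge\ 0.\tag{2.1}$$
The first inequality is the entropy inequality applied to multiples of $|\omega|$.

### 2.2. Three functional inequalities

**Lemma 2.2.** *Take a grid of side $\sigma\ge1$, and let $m_Q$ be the total number of particles in the cube $Q$. Then*
$$\sigma^{-d}\Big\langle\sum_Qm_Q(m_Q-1)\Big\rangle\lesssim q(\sigma)\,J.$$

*Proof.* Fix $\sigma_0\le1/2$ such that $\eta\ge c$ on $B(0,\sigma_0\sqrt d)$. Let $Q'$ be a cube of side $\sigma'\ge\sigma_0$, and let $y\in Q'$. We claim that
$$\int_{Q'}\psi^2\lesssim\sigma'^{\,d}q(\sigma')\int_{Q'}\bigl(|\nabla\psi|^2+\eta(\cdot-y)\psi^2\bigr).\tag{2.2}$$
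Let $\bar\psi$ be the mean of $\psi$ over $Q'$, and let $Q''\subset Q'$ be a cube of side $\sigma_0$ containing $y$. The Sobolev–Poincaré inequality gives $\int_{Q''}(\psi-\bar\psi)^2\lesssim q(\sigma')\|\nabla\psi\|_2^2$. For $d=2$ we use it in the form $\|\psi-\bar\psi\|_p\lesssim\sqrt p\,\sigma'^{\,2/p}\|\nabla\psi\|_2$, with $p=2q(\sigma')$. Hence $\bar\psi^2\lesssim\int\eta(\cdot-y)\psi^2+q(\sigma')\|\nabla\psi\|_2^2$. Poincaré's inequality on $Q'$ now gives (2.2).

Fix $Q$ and $m\ge2$, and work on the event $m_Q=m$. Let $k_0=\lceil\sigma/\sigma_0\rceil$. If $m\ge2k_0^d$, cut $Q$ into $k_0^d$ cubes. By Cauchy–Schwarz,
$$\sum_{i\ne j,\ x_i,x_j\in Q}\eta(x_i-x_j)\ge c(m^2k_0^{-d}-m)\gtrsim m^2\sigma^{-d}.$$

Otherwise cut $Q$ into $k^d$ cubes, where $k=\lfloor(m/2)^{1/d}\rfloor$. Their side $\sigma'$ satisfies $\sigma'\ge\sigma_0$ and $\sigma'^{-d}\gtrsim m\sigma^{-d}$. At least $m/2$ particles share their small cube with another particle. For each such particle $i$, apply (2.2) to $\sqrt f$ in the variable $x_i$, with the other particles fixed.

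In both cases we obtain
$$m^2\sigma^{-d}\,\mathbb P(m_Q=m)\lesssim q(\sigma)\,\mathbb E\Big[\mathbf 1_{\{m_Q=m\}}\sum_{x_i\in Q}\Big(|\nabla_i\log f|^2+\sum_{j\ne i}\eta(x_i-x_j)\Big)\Big].$$
Sum over $m$ and $Q$. ∎

**Lemma 2.3.** *Take a grid of side $\sigma$, and let $w_e=X^e(Q)/\sigma^d$ on each cube $Q$. Then*
$$-C\sigma^{-d}\log(2+n\sigma^d)\ \le\ S-\Big\langle\sum_e(w_e\log w_e-w_e)\Big\rangle\ \le\ C\sigma^2I+C\sigma^{-d}\log(1+n\sigma^d).$$

*Proof.* Condition on the numbers $m_Q^e=X^e(Q)$. The chain rule gives
$$VS=H_1-H_2+\mathbb E\sum_{Q,e}\log\bigl(m_Q^e!\,\sigma^{-dm_Q^e}\bigr).$$
Here $H_1$ is the mean relative entropy of the conditional law with respect to the uniform one, and $H_2$ is the Shannon entropy of the numbers.

The logarithmic Sobolev inequality on a product of cubes gives $0\le H_1\le C\sigma^2VI$. Comparison with geometric laws gives $0\le H_2\le\sum_{Q,e}(1+\log(1+\mathbb Em_Q^e))$. Finally,
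$$0\le\log m!-(m\log m-m)\le2\log(1+m).\tag{2.3}$$
The claim follows by Jensen's inequality. ∎

**Lemma 2.4.** *Let $\theta_i$ be a function on $\mathbb T$ that depends on the configuration only through $e_i$ and the particles other than $i$, with $|\theta_i|\le\Theta$. If $\pi$ is an even probability density supported in $B(0,\sigma)$, then*
$$\Big|\Big\langle\sum_i\theta_i(x_i)\Big\rangle-\Big\langle\sum_i(\pi*\theta_i)(x_i)\Big\rangle\Big|\le\Theta\,\sigma\,(2nI)^{1/2}.$$

*Proof.* Move the convolution onto $f$. Translating $x_i$ by $z$ changes $f$ in $L^1$ by at most $|z|\,\|\nabla_if\|_1$. Sum over $i$ and apply Cauchy–Schwarz. ∎

## 3. The annihilating Coulomb system

### 3.1. Configuration process

Let $g$ solve $-\Delta g=\delta_0-1/V$ on $\mathbb T$, and let $K=-\nabla g$. The electric field and the drifts are
$$E=K*\eta*(X^+-X^-),\qquad b_i=e_i\mu_{e_i}E(x_i).$$
The kernel $K*\eta$ is smooth and odd, so a particle exerts no force on itself. The configuration process has generator
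$$\mathcal LF=\sum_i\bigl(D_{e_i}\Delta_iF+b_i\cdot\nabla_iF\bigr)+\lambda\sum_{e_i=+,\ e_j=-}\eta(x_i-x_j)\bigl(F(\omega\setminus\{i,j\})-F(\omega)\bigr).$$

The coefficients are smooth and the number of particles never increases, so the process is well defined and Feller. Suppose it starts from a smooth density on the sector with $M$ pairs. By parabolic regularity and the strong maximum principle, its density $f_t$ at later times is smooth and positive on all sectors with at most $M$ pairs. Moreover,
$$n'=-\lambda\langle A\rangle.\tag{3.1}$$

### 3.2. Entropy production

Write $\omega+x+x'$ for $\omega$ with a positive particle added at $x$ and a negative one at $x'$. Let $\mu_*=\min\mu_\pm$.

**Lemma 3.1.** *Let $U$ be a smooth function of time and configuration. Put $I_U=\langle\sum_iD_{e_i}|\nabla_i\log f-\nabla_iU|^2\rangle$. Then*
$$\begin{aligned}\frac d{dt}\bigl(S-\langle U\rangle\bigr)\le{}&-I_U+\Big\langle\sum_i\bigl(D_{e_i}\Delta_iU+D_{e_i}|\nabla_iU|^2-b_i\cdot\nabla_iU\bigr)-\partial_tU\Big\rangle\\&+\Big\langle-\mu_*W+(\kappa-\lambda)A+\lambda\iint\eta(x-x')\,e^{U(\omega+x+x')-U(\omega)}dx\,dx'\Big\rangle.\end{aligned}$$

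*Proof.* Let $\Phi=e^U$ and $\psi=f/\Phi$. The left side equals $\langle\mathcal L\log\psi-\partial_tU\rangle$. The chain rule and $\log x\le x-1$ give
$$\langle\mathcal L\log\psi\rangle\le\langle\mathcal L\psi/\psi\rangle-I_U=\langle\mathcal L^*\Phi/\Phi\rangle-I_U,$$
where $\mathcal L^*$ is the adjoint with respect to $\Lambda$. We have
$$\mathcal L^*\Phi=\sum_i\bigl(D_{e_i}\Delta_i\Phi-\operatorname{div}_i(b_i\Phi)\bigr)-\lambda A\Phi+\lambda\iint\eta(x-x')\Phi(\omega+x+x')\,dx\,dx',$$
except that the last, nonnegative, term is absent on the top sector. Since $\operatorname{div}K*\eta=\eta-1/V$ and $\sum_{j\ne i}e_j=-e_i$,
$$\sum_i\operatorname{div}_ib_i=\sum_{i\ne j}\mu_{e_i}e_ie_j\bigl(\eta(x_i-x_j)-1/V\bigr)\ge\mu_*W-\kappa A.\qquad∎$$

**Corollary 3.2.** *For every smooth positive function $\rho(t)$,*
$$\frac d{dt}h_\rho+cI+\mu_*\langle W\rangle+\lambda\langle A\rangle\le C\rho^2+2(\rho-n)\frac{\rho'}\rho.\tag{3.2}$$

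*Proof.* Take $U=|\omega|(\log\rho+\kappa/(2\lambda))$. Then $S-\langle U\rangle=h_\rho-2\rho-(\kappa/\lambda)n$. Apply Lemma 3.1 and (3.1). ∎

## 4. Main results: rigorous statement

**Theorem 4.1 (Decay of the density).** *Under Assumption 2.1 there are constants $c,C>0$, independent of $L$, such that for $1\le t\le cL^2$,*
$$\frac ct\le\sup_\omega\frac{\mathbb E^\omega|\omega_t|}{2V}\le\frac{C\,q(t)^2}t.$$
*The supremum is over all configurations, with any number of pairs. Recall that $q\equiv1$ for $d\ge3$.*

The *uniform start of density* $n_0=M/V$ consists of $M$ particles of each sign, placed independently and uniformly.

**Theorem 4.2 (Langevin's law at all times).** *Let $d=3$, $D_\pm=1$, $\mu_\pm=\mu$ and $\lambda=\kappa=2\mu$. There is $\mu_0=\mu_0(\eta)>0$ such that for each $\mu\le\mu_0$ there are $n_*>0$ and $C$ with the following property. Take the uniform start of density $n_0\le n_*$, and put $\rho(t)=n_0/(1+\kappa n_0t)$. Whenever $t\ge0$ and $t+1/(\kappa n_0)\le L^2/4$,*
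$$h_{\rho(t)}(t)\le Cn_0^{1/100}\rho(t)\qquad\text{and}\qquad\Big|\frac{n(t)}{\rho(t)}-1\Big|\le Cn_0^{1/200}.$$

The first bound says that the relative entropy per *surviving* particle stays small. By Lemma 2.3, it excludes appreciable segregation on every scale much larger than the distance between particles.

**Question.** We do not prove that $\kappa t\,n(t)\to1$ exactly when $n_0$ is fixed and $L\to\infty$ first. Is this true? Also, does a single homogeneous initial state satisfy $n(t)\ge c/t$ for all values of the parameters? In that generality, the lower bound of Theorem 4.1 uses an initial state that depends on $t$.

## 5. Decay of the density

**Proposition 5.1.** *Start the process at time $t_0\ge0$ from a smooth density on one sector, and write $h(t)=h_{1/t}(t)$. For $\max(1,t_0)\le t\le L^2$,*
$$t^2h(t)\le t_0^2h(t_0)+Ct\,q(t)^2,$$
*where the first term on the right is omitted if $t_0=0$.*

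*Proof.* Corollary 3.2 with $\rho=1/t$ gives
$$(t^2h)'\le2th-ct^2J+2tn+C.\tag{5.1}$$
Let $\varepsilon\in(0,1)$ be a small constant, and choose a grid of side $\sigma\in(\varepsilon\sqrt t/2,\varepsilon\sqrt t]$. Let $\bar\sigma$ be the smallest grid side that is at least $\max(\sigma,1)$. Let $u$ be the total particle density on a grid of side $\bar\sigma$ whose cubes are unions of the smaller ones.

The densities $w_e$ of Lemma 2.3 satisfy $w_e\le(\bar\sigma/\sigma)^du$. That lemma therefore gives
$$h\le C\varepsilon^2tI+\langle u\log(tu)\rangle+C\beta\langle u\rangle+2/t,\qquad\beta=1+\log_+(1/t).$$
Fix $\varepsilon$ so small that the resulting multiple of $I$ in (5.1) is absorbed by half of $ct^2J$.

Since $d\ge2$, we have $\bar\sigma^{-d}\lesssim1/t$. Lemma 2.2 then gives $\langle u^2\rangle\lesssim q(t)J+\langle u\rangle/t$. With $v=tu$, we arrive at
$$(t^2h)'\le C+\big\langle2v\log v+C\beta v-cv^2/q(t)\big\rangle\lesssim q(t)^2\beta^2.$$
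The last step maximizes over $v\ge0$. Now integrate. The function $\beta^2$ is integrable at $0$, and $t^2h(t)\to0$ as $t\downarrow0$ because $S$ is bounded there. ∎

*Proof of Theorem 4.1.* By (2.1), $n(t)\le h_{1/t}(t)+C/t$. Proposition 5.1 with $t_0=0$ therefore gives the upper bound for smooth initial densities. The constant does not depend on the density, so the Feller property extends the bound to each configuration.

For the lower bound, take the uniform start of density $n_0=M/V$. By (2.3),
$$h_{n_0}(0)\le4V^{-1}\log(1+M).\tag{5.2}$$
Apply Corollary 3.2 with $\rho\equiv n_0$, together with (3.1) and $h_{n_0}(t)\ge0$. This gives
$$n_0-n(t)\le4V^{-1}\log(1+M)+Cn_0^2t.$$
Choose $M=\lfloor\varepsilon V/t\rfloor$ with $\varepsilon$ small. If $t\le cL^2$ with $c$ small enough, then $M$ is large, and so $n(t)\ge n_0/2\gtrsim1/t$. Some deterministic initial configuration does at least as well as this average. ∎

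## 6. Langevin's law

From now on the hypotheses of Theorem 4.2 are in force, with $\mu_0\le1$. We start the clock at $t_0=1/(\kappa n_0)$, so that
$$\rho=\frac1{\kappa t},\qquad h=h_\rho(t).$$
By taking $n_*$ small, we may assume that $t_0$ is as large as needed.

Fix $\tau\ge t_0$ with $4\tau\le L^2$, and let $t\in[\tau,4\tau]$. Put $\mathcal D=J+\tau^{-2}$. By (5.2), $h_{1/t_0}(t_0)\lesssim1/t_0$. Proposition 5.1 and Corollary 3.2 then give
$$n(t)\lesssim\frac1\tau,\qquad\int_\tau^{4\tau}\mathcal D\,dt\lesssim\frac1\tau.\tag{6.1}$$

### 6.1. The reference weight

We use the parameters
$$\gamma=0.01,\quad r=\tau^{0.31},\quad R=\tau^{0.32},\quad s=\tau^{0.39},\quad u_0=\tau^{-0.99},\quad u_1=\tau^{-0.98}.$$
Let $\ell\in[\tau^{0.41},2\tau^{0.41})$ be a grid side, and put $a=\ell^{-3}$.

Fix a smooth radial probability density $\varphi$ supported in $B(0,1/2)$. Let $\varphi_\sigma=\sigma^{-3}\varphi(\cdot/\sigma)$ and $\vartheta_\sigma=\varphi_\sigma*\varphi_\sigma$. Fix also a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

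**The density factor.** Let
$$\xi=\varphi_\ell*\bigl(a\mathbf 1_{[-\ell/2,\ell/2]^3}\bigr),\qquad u_\pm=\xi*X^\pm.$$
The kernel $\xi$ is supported in $B(0,2\ell)$ and satisfies $\xi\le a$. It also satisfies $|\nabla\xi|^2\le2\|\nabla^2\xi\|_\infty\,\xi\lesssim\ell^{-5}\xi$.

Define $B$ on $[0,\infty)$ by
$$B(0)=0,\qquad B'(0)=\tfrac12\log(\rho a),\qquad B''(u)=\frac{\chi(u/u_0)}{2(u+a)},$$
and put
$$F=\sum_e\int B(u_e)\,dx,\qquad y=e^{B'},\qquad P=uB'-B.$$
Thus $y=\sqrt{\rho(u+a)}$ for $u\le u_0$, and $y$ is constant for $u\ge2u_0$. In general,
$$y^2\le\rho(u+a),\quad y^2\lesssim\rho u_0,\quad0\le P'\le\tfrac12,\quad0\le P\le\min(u/2,u_0),\quad\partial_tB=-\frac u{2t}.\tag{6.2}$$
Integrating $\frac12\log(\rho\min(u,u_0))\le B'\le\frac12\log(\rho(u+a))$ gives
$$-\frac{u^2}{4u_0}\le B(u)-\tfrac12\bigl(u\log(\rho u)-u\bigr)\le\sqrt{au}.\tag{6.3}$$
The range of $B'$ has length $O(\log\tau)$, and $\int\nabla\xi=0$. Hence
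$$|\nabla_iF|\lesssim\ell^{-1}\log\tau,\tag{6.4}$$
with a constant independent of $\mu$.

**The pair factor.** Put $k_\sigma(z)=(1+|z|)^{-2}\mathbf 1_{\{|z|<\sigma\}}$. Let $g_0(z)=1/(4\pi|z|)$ on $\mathbb R^3$, and define
$$G=g_0*(\eta-\vartheta_r),\qquad N=-\nabla G.$$
By Newton's theorem, $G$ is supported in $B(0,r)$, so we may regard it as a function on $\mathbb T$. For large $r$,
$$0\le G\lesssim(1+|z|)^{-1},\qquad|N|\lesssim k_r,\qquad\operatorname{div}N=\eta-\vartheta_r,\qquad N=K*(\eta-\vartheta_r).$$

Let $\zeta$ be the periodization of $\exp(-\sqrt{1+|z|^2/R^2})$. It is comparable to $e^{-|z|/R}$, and it exceeds $1/10$ on $B(0,R)$. Moreover $|\nabla\zeta|\le\zeta/R$ and $|\nabla^2\zeta|\lesssim\zeta/R^2$.

For an unordered pair $p=\{i,j\}$ of like particles, put $z_p=x_i-x_j$ and
$$\zeta_p(x)=\zeta(x-x_i)+\zeta(x-x_j),\qquad\nu_p=\sum_{k\notin p,\ e_k=e_i}\zeta_p(x_k),\qquad\chi_p=\chi(20\nu_p).$$
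Define
$$Z=-\mu\sum_p\chi_p\,G(z_p).$$
Call $p$ *active* if $|z_p|<r$ and $\nu_p<1/10$. Only active pairs contribute to $Z$ and its derivatives. No third particle of the same sign lies within distance $R$ of an active pair.

Finally, set
$$U=F+Z,\qquad\mathcal H=S-\langle U\rangle.$$

**Proposition 6.1 (Monotonicity).** *If $\mu_0$ is small enough, then for $t\in[\tau,4\tau]$,*

(a) $\ -C\tau^{-1-\gamma}\le\mathcal H-(h/2-\rho)\le C\tau^{1-\gamma}\mathcal D$;

(b) $\ (t\mathcal H)'\le C\tau^{1-\gamma}\mathcal D$.

We prove this in Section 7.

### 6.2. Proof of Theorem 4.2

At time $t_0$ we have $I=0$ and $\langle W+2A\rangle\le4n_0^2$. Hence $J(t_0)\lesssim t_0^{-2}$. For $k\ge1$, use (6.1) to choose $t_k\in[2^kt_0,2^{k+1}t_0]$ with $J(t_k)\lesssim t_k^{-2}$.

Apply Proposition 6.1 with $\tau=2^kt_0$. Use the upper bound in (a) at time $t_k$, integrate (b) with the help of (6.1), and use the lower bound in (a) at time $t$. Since $t\rho$ is constant, we get
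$$t\,h(t)\le t_kh(t_k)+C(2^kt_0)^{-\gamma},\qquad t_k\le t\le t_{k+1}.$$
Summing over $k$ gives $t\,h(t)\le t_0h(t_0)+Ct_0^{-\gamma}$ for $t_0\le t\le L^2/4$.

By (5.2), $t_0h(t_0)\lesssim M^{-1}\log(1+M)$. Also $M=n_0L^3\gtrsim n_0^{-1/2}$, because $L^2\ge t_0$. Therefore $h\lesssim n_0^\gamma\rho$. The estimate for $n$ follows from (2.1). ∎

## 7. Proof of the monotonicity formula

### 7.1. Pair counts and the gradient of the field

Averaging Lemma 2.2 over translates of a grid gives
$$\Big\langle\sum_{i\ne j}\mathbf 1_{\{|x_i-x_j|<\sigma\}}\Big\rangle\lesssim\sigma^3J\qquad\text{for all }\sigma\ge1.$$
Summing over dyadic shells, we obtain
$$\Big\langle\sum_{i\ne j}k_\sigma(x_i-x_j)\Big\rangle\lesssim\sigma J,\qquad\Big\langle\sum_{i\ne j}(1+|x_i-x_j|)^{-4}\Big\rangle\lesssim J,\qquad\Big\langle\sum_{i\ne j}\zeta(x_i-x_j)\Big\rangle\lesssim R^3J.\tag{7.1}$$
In the same way, if $1\le\sigma\le L$ and $0\le\psi\lesssim\sigma^{-3}e^{-|z|/(2\sigma)}$, then
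$$\big\langle(\psi*(X^++X^-))^2\big\rangle\lesssim J+n\sigma^{-3}\lesssim(1+\tau\sigma^{-3})\mathcal D.\tag{7.2}$$
In particular, $\langle u_\pm^2\rangle\lesssim\mathcal D$ and $\langle|\nabla u_\pm|^2\rangle\lesssim\ell^{-2}\mathcal D$. By (6.1) we also have
$$(nI)^{1/2}\lesssim\tau^{1/2}\mathcal D.\tag{7.3}$$

For $1\le\sigma\le\sigma'$, define
$$E_\sigma=K*\vartheta_\sigma*(X^+-X^-),\qquad T_{\sigma,\sigma'}(x)=\sup_{x'}e^{-|x-x'|/(8\sigma')}|\nabla E_\sigma(x')|.$$

**Lemma 7.1.** $\ \langle T_{\sigma,\sigma'}^2\rangle\lesssim(\sigma'/\sigma)^3(1+\tau\sigma^{-3})\mathcal D$.

*Proof.* Write $\nabla E_\sigma=\varphi_\sigma*Y$, where $Y=\nabla K*\varphi_\sigma*(X^+-X^-)$. By Plancherel, $\|Y\|_2\le\|\varphi_\sigma*(X^++X^-)\|_2$. By Jensen,
$$T_{\sigma,\sigma'}(x)^2\lesssim\sigma^{-3}\int e^{-|x-x'|/(4\sigma')}|Y(x')|^2dx'.$$
Integrate in $x$ and apply (7.2). ∎

### 7.2. Proof of Proposition 6.1(a)

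Put $\bar S=\langle\sum_e(u_e\log u_e-u_e)\rangle$. We claim that
$$-C\tau^{-1-\gamma}\le S-\bar S\le C\tau^{1-\gamma}\mathcal D.\tag{7.4}$$

The function $u_e$ is an average of the densities of $X^e$ in translated cubes of side $\ell$. The lower bound therefore follows from Jensen's inequality and Lemma 2.3, whose error is $O(a\log\tau)$.

For the upper bound, fix a grid of side $\ell$ and a sign $e$. Let $w=w_e$ be as in Lemma 2.3, and let $w^{(i)}$ be the same density with particle $i$ removed. Put $\theta_i=\log\min(1,w^{(i)}+a)$. Then
$$|\theta_i|\lesssim\log\tau,\qquad\theta_i\le\log(w+a),\qquad\log w(x_i)\le\theta_i(x_i)+w(x_i).$$
Lemma 2.2 gives $\langle w^2\rangle\lesssim\mathcal D$. So Lemma 2.4 with $\pi=\xi$, together with (7.3), gives
$$\langle w\log w\rangle=\Big\langle\sum_{e_i=e}\log w(x_i)\Big\rangle\le\langle u_e\log(w+a)\rangle+C\ell\tau^{1/2}(\log\tau)\mathcal D.$$
Moreover, $\langle u_e\log((w+a)/u_e)\rangle\le\langle w+a-u_e\rangle=a$. The upper bound in Lemma 2.3 now proves (7.4), since $\ell^2+\ell\tau^{1/2}\log\tau\lesssim\tau^{1-\gamma}$.

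By (6.3),
$$-C\tau^{1-\gamma}\mathcal D\le\langle F\rangle-\tfrac12\bar S-n\log\rho\le C\tau^{-1-\gamma}.$$
Since $G\lesssim rk_r$, (7.1) gives $0\le-\langle Z\rangle\lesssim r^2\mathcal D$. We also have the identity $S-\frac12\bar S-n\log\rho=h/2-\rho+\frac12(S-\bar S)$. These three facts and (7.4) prove (a). They also give
$$\mathcal H\le\tfrac12\Big\langle\sum_e\bigl(u_e\log(u_e/\rho)-u_e\bigr)\Big\rangle+C\tau^{1-\gamma}\mathcal D.\tag{7.5}$$

### 7.3. The density factor

Write $y_\pm=y(u_\pm)$ and $P_\pm=P(u_\pm)$.

**Lemma 7.2.**
$$\begin{aligned}&\Big\langle\sum_i\bigl(\Delta_iF+|\nabla_iF|^2-b_i\cdot\nabla_iF\bigr)+\kappa\iint\eta(x-x')e^{F(\omega+x+x')-F(\omega)}dx\,dx'\Big\rangle\\&\qquad\le\big\langle\mu(P_+-P_-)(u_+-u_-)+\kappa y_+y_-\big\rangle+C\tau^{-\gamma}\mathcal D.\end{aligned}$$

*Proof.* Let $\mathcal I=\langle\sum_eB''(u_e)|\nabla u_e|^2\rangle$.

*Diffusion.* For a particle of sign $e$, we have $\nabla_iF=\int\xi(x-x_i)\nabla[B'(u_e)](x)\,dx$. Since $uB''\le1/2$, Jensen's inequality gives $\langle\sum_i|\nabla_iF|^2\rangle\le\mathcal I/2$. Also
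$$\Big\langle\sum_i\Delta_iF\Big\rangle=-\mathcal I+\sum_e\big\langle B''(u_e)\,|\nabla\xi|^2*X^e\big\rangle\le-\mathcal I+C\ell^{-5},$$
and $\ell^{-5}\le\tau^{-0.05}\mathcal D$.

*Drift.* First replace $E$ by $E_s$. We have $|E(x_i)-E_s(x_i)|\lesssim\sum_{j\ne i}k_s(x_i-x_j)$. By (6.4) and (7.1), the error is $O((s/\ell)(\log\tau)\mathcal D)$.

The contribution of the sign $e$ is now
$$-e\mu\int\nabla[B'(u_e)](x)\cdot\sum_{e_i=e}\xi(x-x_i)E_s(x_i)\,dx.$$
In this integral, replace $E_s(x_i)$ by $\bar E(x)$, where $\bar E=\xi*E_s$. On the support of $\xi(x-x_i)$ the two differ by $O(\ell\,T_{s,\ell}(x))$. Since $u^2B''\le u_0$, Lemma 7.1 bounds the error by
$$C\ell\sum_e\big\langle B''(u_e)|\nabla u_e|\,u_eT_{s,\ell}\big\rangle\le\tfrac14\mathcal I+Cu_0\ell^2\langle T_{s,\ell}^2\rangle\le\tfrac14\mathcal I+C\tau^{-0.11}\mathcal D.$$

Now $u\nabla[B'(u)]=\nabla[P(u)]$ and $\operatorname{div}\bar E=\vartheta_s*(u_+-u_-)$. After an integration by parts, the drift term is
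$$\mu\big\langle(P_+-P_-)\,\vartheta_s*(u_+-u_-)\big\rangle.$$
Removing $\vartheta_s$ costs $O((s/\ell)\mathcal D)$, by (6.2) and (7.2).

*Addition of a pair.* Since $B$ is convex and $\xi\le a$, adding a particle of sign $e$ at $x$ raises $F$ by at most $(\xi*B'(u_e+a))(x)$. By Jensen's inequality, $e^F$ is multiplied by at most
$$\bigl(\xi*y(u_e+a)\bigr)(x)\le(\xi*y_e)(x)+\sqrt{\rho a}.$$
Here we used $y(u+a)/y(u)\le1+\sqrt{a/(u+a)}$ and (6.2).

Put $\pi=\eta*\xi*\xi$. Since $\langle y_e^2\rangle\lesssim\tau^{-2}$, the integral term in the lemma is at most $\kappa\langle y_+\,\pi*y_-\rangle+C\tau^{-1}\sqrt{\rho a}$. By (6.2), $|\nabla y_-|^2\le\frac\rho2B''(u_-)|\nabla u_-|^2$. Hence removing $\pi$ costs at most
$$C\tau^{-1}\ell(\rho\mathcal I)^{1/2}\le\tfrac14\mathcal I+C\ell^2\tau^{-3}.$$

The multiples of $\mathcal I$ add up to zero. All other errors are $O(\tau^{-\gamma}\mathcal D)$. ∎

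### 7.4. The pair factor

In this subsection, sums over $p$ run over active pairs, and $x_p$ is the position of one member of $p$. Active pairs of the same sign are more than $R$ apart. Consequently
$$\sum_p\zeta_p(x)\lesssim1\ \text{ for every }x,\qquad\sum_{k\text{ of the sign of }p}\zeta_p(x_k)\lesssim1\ \text{ for every active }p.\tag{7.6}$$
For every $k$ of the sign of $p$,
$$|\nabla_k\chi_p|\lesssim\zeta_p(x_k)/R,\qquad|\Delta_k\chi_p|\lesssim\zeta_p(x_k)/R^2.\tag{7.7}$$
For the other particles these derivatives vanish.

**Lemma 7.3.** *If $\mu_0$ is small enough, then*
$$\Big\langle\sum_k\bigl(\Delta_kZ+|\nabla_kZ|^2+2\nabla_kZ\cdot\nabla_kF-b_k\cdot\nabla_kZ\bigr)-\mu W\Big\rangle\le-2\mu\Big\langle\sum_p\chi_p\vartheta_r(z_p)\Big\rangle+I_U+C\tau^{-\gamma}\mathcal D.$$

*Proof.* Let $\mathcal K=\sum_{k\ne l}k_r(x_k-x_l)$. By (7.1), $\langle\mathcal K/R\rangle\lesssim\tau^{-\gamma}\mathcal D$, so errors of size $O(\mathcal K/R)$ are admissible.

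*Step 1: the two-body terms.* Write $\nabla_kZ=\alpha_k+\beta_k$. Here $\alpha_i=\mu\chi_pN(x_i-x_j)$ if $i$ belongs to an active pair $p=\{i,j\}$, and $\alpha_i=0$ otherwise. The remainder is $\beta_k=-\mu\sum_pG(z_p)\nabla_k\chi_p$.

By (7.6), (7.7) and $G\lesssim\min(1,rk_r)$, we have $|\beta_k|\lesssim1/R$ and $\sum_k(|\alpha_k|+|\beta_k|)\lesssim\mathcal K$. Using also (6.4), we find
$$\sum_k\bigl(\Delta_kZ+|\nabla_kZ|^2+2\nabla_kZ\cdot\nabla_kF\bigr)=\sum_p\Bigl(2\mu\chi_p(\eta-\vartheta_r)+2\mu^2\chi_p^2|N|^2\Bigr)(z_p)+O(\mathcal K/R).$$
The terms containing $\eta$ are dominated by $\mu W$.

Split the field as $E=E_r+\sum_le_lN(\cdot-x_l)$, and consider the second part. Acting on $\beta$, it contributes $O(\mathcal K/R)$. Acting on $\alpha$, the force between the two members of $p$ contributes $-2\mu^2\chi_p|N(z_p)|^2$. This dominates the term with $\chi_p^2$. No other like particle is within range, and the opposite particles contribute at most $C_1\mu^2\mathcal T$, where
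$$\mathcal T=\sum_pk_r(z_p)\sum_{i\in p}\ \sum_{l:\,e_l=-e_i}k_r(x_l-x_i).$$
The constant $C_1$ depends only on $\eta$. It remains to treat $E_r$ and $\mathcal T$.

*Step 2: the far field.* Let $T=T_{r,R}$ and $m(x)=\sum_ke^{-|x-x_k|/(2R)}$. Both functions vary by bounded factors on balls of radius $R$. Since the active pairs are separated, (7.2) and Lemma 7.1 give
$$\Big\langle\sum_pm(x_p)^2\Big\rangle\lesssim R^{-3}\langle m^2\rangle\lesssim\tau\mathcal D,\qquad\Big\langle\sum_pT(x_p)^2\Big\rangle\lesssim R^{-3}\langle T^2\rangle\lesssim\tau^{-0.86}\mathcal D.\tag{7.8}$$

The term $\chi_pG(z_p)$ is unchanged when all particles of the sign of $p$ are translated together. In its contribution we may therefore replace $E_r(x_k)$ by $E_r(x_k)-E_r(x_p)$. With $d_k=|x_k-x_p|/R$, this difference is at most $Rd_ke^{d_k/8}T(x_p)$.

We have $\zeta_p(x_k)d_ke^{d_k/8}\lesssim\zeta_p(x_k)^{1/2}e^{-d_k/4}$. By Cauchy–Schwarz, (7.6) and (7.7), the contribution of $p$ is therefore at most
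$$C(1+|z_p|)^{-1}m(x_p)^{1/2}\,T(x_p).$$
Apply Hölder's inequality with exponents $4,4,2$. By (7.1) and (7.8), the total is $O(\tau^{0.25-0.43}\mathcal D)$.

*Step 3: an opposite particle near a pair.* Fix an active pair $p$, a member $i\in p$, and a particle $l$ of the opposite sign. Let $x_l$ vary in the ball $O=B(x_i,R/2)$. This affects neither $z_p$ nor the activity of $p$.

The oscillation of $U$ over $x_l\in O$ is bounded by a constant independent of $\mu\le1$. For $F$ this follows from (6.4). For $Z$, note that inserting the particle $l$ creates at most one active pair. It changes each existing cutoff $\chi_{p'}$ by $O(\zeta_{p'}(x_l))$, and these changes are summable by (7.6).

Split a function $\psi$ on $O$ into its mean and the remainder. The Hardy and Poincaré inequalities give
$$\int_Ok_r(x-x_i)\psi^2dx\lesssim\int_O|\nabla\psi|^2dx+rR^{-3}\int_O\psi^2dx.$$
Since $U$ has bounded oscillation, the same holds for the measure $e^Udx_l$. Apply it to $\psi=(fe^{-U})^{1/2}$, multiply by $k_r(z_p)\le1$, and sum over $p$, $i$ and $l$. For a given sign, each point lies in at most two of the balls $O$. We obtain
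$$\langle\mathcal T\rangle\le C_2I_U+CrR^{-3}\Big\langle\sum_pk_r(z_p)m(x_p)\Big\rangle\le C_2I_U+C\tau^{-0.15}\mathcal D,$$
where the last step uses Cauchy–Schwarz, (7.1) and (7.8). The constant $C_2$ does not depend on $\mu$. Choose $\mu_0$ so that $C_1C_2\mu_0^2\le1$. ∎

This is the only place where weak coupling is used.

**Lemma 7.4.** *Let $\tilde u_e=\min(u_e,u_1)$. Then*
$$2\Big\langle\sum_p\chi_p\vartheta_r(z_p)\Big\rangle\ge\Big\langle\sum_e\bigl(2\tilde u_eu_e-\tilde u_e^2\bigr)\Big\rangle-C\tau^{-\gamma}\mathcal D.$$

*Proof.* Fix a sign $e$ and consider only particles of that sign. Call $j$ *isolated* if $\sum_{k\ne j}\zeta(x_k-x_j)\le1/60$. Let $\theta_i(x)$ be the sum of $\vartheta_r(x-x_j)$ over those $j$ that are isolated after $i$ is removed. Such particles are more than $R$ apart, so $\theta_i\lesssim r^{-3}$.

If such a $j$ satisfies $|x_i-x_j|<r$, then $\nu_{\{i,j\}}\le(1+e^{r/R})/60\le1/20$. Hence $\chi_{\{i,j\}}=1$. The contribution of the sign $e$ to the left side of the lemma is therefore at least $\langle\sum_i\theta_i(x_i)\rangle$.

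By Lemma 2.4 and (7.3), we may replace $\theta_i$ by $\xi*\xi*\theta_i$ at a cost $O(r^{-3}\ell\tau^{1/2}\mathcal D)=O(\tau^{-0.02}\mathcal D)$.

Let $X^\circ$ be the counting measure of the isolated particles, and put $v=\varphi_r*\xi*X^\circ$. Keeping only the terms in which both $i$ and $j$ are isolated, we get
$$\Big\langle\sum_i(\xi*\xi*\theta_i)(x_i)\Big\rangle\ge\langle v^2\rangle-an\ge\langle2\tilde u_ev-\tilde u_e^2\rangle-an.$$
By (7.1), the mean density of non-isolated particles is $O(R^3\mathcal D)$. Hence $\langle|v-u_e|\rangle\lesssim R^3\mathcal D+nr/\ell$. Multiplied by $u_1$, this is $O(\tau^{-0.02}\mathcal D)$, and so is $an$. ∎

The pair factor also enters the last term of Lemma 3.1. Adding particles can only lower the existing cutoffs, and new pairs contribute nonpositive terms to $Z$. Thus
$$Z(\omega+x+x')-Z(\omega)\lesssim\sum_pG(z_p)\bigl(\zeta_p(x)+\zeta_p(x')\bigr)\lesssim1.$$
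By (6.2), $e^{F(\omega+x+x')-F(\omega)}\lesssim\rho u_0$. Replacing $U$ by $F$ in that term therefore costs at most
$$C\rho u_0R^3\Big\langle\sum_pG(z_p)\Big\rangle\lesssim\rho u_0R^3r^2\mathcal D\lesssim\tau^{-0.41}\mathcal D.\tag{7.9}$$

### 7.5. Proof of Proposition 6.1(b)

Apply Lemma 3.1 with $\lambda=\kappa$. By (6.2), $-\langle\partial_tU\rangle=\langle u_++u_-\rangle/(2t)$. Insert Lemmas 7.2, 7.3 and 7.4, and (7.9). The two terms $I_U$ cancel. Now use $(t\mathcal H)'=\mathcal H+t\mathcal H'$, (7.5) and $\kappa t=2\mu t=1/\rho$. We obtain
$$(t\mathcal H)'\le\langle\Xi\rangle+C\tau^{1-\gamma}\mathcal D,$$
where
$$\Xi=\frac12\sum_eu_e\log\frac{u_e}\rho+\frac{y_+y_-}\rho+\frac1{2\rho}\Big[(P_+-P_-)(u_+-u_-)-\sum_e(2\tilde u_eu_e-\tilde u_e^2)\Big].$$

We first prove (1.2). Write $u_\pm=\rho v(1\pm x)$ with $v>0$ and $0\le x<1$; the other cases follow by symmetry and continuity. The inequality becomes
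$$\log v+\psi(x)\le v,\qquad\psi(x)=\tfrac12\bigl[(1+x)\log(1+x)+(1-x)\log(1-x)\bigr]+\sqrt{1-x^2}.$$
We have $\psi(0)=\psi'(0)+1=1$ and $\psi''(x)=(1-x^2)^{-1}-(1-x^2)^{-3/2}\le0$. Hence $\psi\le1$, and (1.2) follows from $\log v+1\le v$.

Suppose that $u_+,u_-\le u_1$. Since $0\le P'\le1/2$, the square bracket in $\Xi$ is at most
$$\tfrac12(u_+-u_-)^2-u_+^2-u_-^2=-\tfrac12(u_++u_-)^2.$$
By (6.2) and (1.2),
$$\Xi\le\sqrt{(u_++a)(u_-+a)}-\sqrt{u_+u_-}\le\sqrt{a(u_++u_-)}+a.$$
The mean of the right side is $O(\sqrt{a/\tau})=O(\tau^{-1-\gamma})$.

Suppose instead that $w=\max(u_+,u_-)>u_1$. Drop the last sum in $\Xi$, which is nonnegative. By (6.2),
$$\Xi\lesssim w\log(w/\rho)+u_0+\tau u_0w\lesssim\tau^{1-\gamma}w^2,$$
and $\langle w^2\rangle\lesssim\mathcal D$ by (7.2).

Combining the two cases gives $\langle\Xi\rangle\le C\tau^{1-\gamma}\mathcal D$. This proves Proposition 6.1, and with it Theorem 4.2. ∎
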